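\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\ba}{\bar\alpha}

\title{Small-amplitude oscillations in coupled FitzHugh-Nagumo oscillators:\\ a uniform count from the cusped node to the onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we count the small-amplitude oscillations (SAOs) generated by the cusped singularity of two repulsively coupled FitzHugh-Nagumo units. Kristiansen and Pedersen found their number for a fixed nonresonant cusped node, and showed that it is unbounded in part of the cusped saddle-node regime. We prove one formula, with a remainder of optimal order, that holds uniformly in both regimes and in the gap between them. Up to an explicit threshold in the saddle-node scaling, we also obtain the exact integer outside narrow transition windows. In particular, the nonresonance condition can be dropped. We then show that the onset lies beyond the Hopf bifurcation, and find its exponentially small distance from it up to a constant factor. Finally, for weak coupling we prove that periodic mixed-mode oscillations exist.
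\end{abstract}

\section{Introduction}
Mixed-mode oscillations (MMOs) are solutions in which groups of SAOs are separated by large excursions. In slow-fast systems the SAOs often come from a folded node, where a ratio of eigenvalues determines their number \cite{SW01,W05,BKW}. This ratio diverges at a folded saddle-node, where a delayed Hopf bifurcation takes over \cite{KW}. The two situations are usually studied in separate scalings.

Kristiansen and Pedersen \cite{KP} discovered symmetric counterparts of these singularities, located at a cusp of the critical manifold, in the system
\begin{equation}\label{fhn}
\dot v_i=-v_i^3+3v_i-w_i+g(v_j-v_i),\qquad \dot w_i=\eps(v_i-c),\qquad \{i,j\}=\{1,2\},
\end{equation}
with $g<0$. Pedersen \cite{P26} has since extended the mechanism to other mutually inhibitory systems. Vo and Wang \cite{VW} have classified symmetric folded nodes for nonlinear coupling and related the parity of the number of twists to the direction of the following jump. To our knowledge, no count that is uniform in $c$ has been available.

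\subsection{Background}
Put $v_s=\sqrt{1-2g/3}$, $w_s=3v_s-v_s^3$ and
\[
x=\tfrac12(v_1+v_2),\quad u=\tfrac12(v_1-v_2),\quad y=\tfrac12(w_1+w_2)-w_s,\quad z=\tfrac12(w_1-w_2).
\]
Then \eqref{fhn} becomes
\begin{equation}\label{xu}
\begin{aligned}
\dot x&=3x-x^3-3xu^2-w_s-y,&\dot y&=\eps(x-c),\\
\dot u&=-z+\bigl(3(v_s^2-x^2)-u^2\bigr)u,&\dot z&=\eps u,
\end{aligned}
\end{equation}
with the symmetry $\mathcal S:(u,z)\mapsto(-u,-z)$. The only equilibrium $q$ has $x=c$, $u=z=0$, and it undergoes a Hopf bifurcation at $c=v_s$. The cusp $f_1$ is the point $x=v_s$, $u=y=z=0$. It lies on the boundary of the attracting sheet $\mathcal C_a$ of the critical manifold on which $v_1,v_2>0$. As an equilibrium of the desingularized reduced problem, $f_1$ has the eigenvalues $\lambda_1=-6v_s(v_s-c)$ and $\lambda_2=2g-\lambda_1$. We write
\[
\mu=\frac{\lambda_2}{\lambda_1},\qquad \kappa=\mu+1=\frac{|g|}{3v_s(v_s-c)},\qquad A=\frac{3(v_s^2-c^2)}{\sqrt\eps},\qquad c_{\min}=\frac{1-g/2}{v_s}.
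\]
Thus $\mu>1$ precisely when $c_{\min}<c<v_s$.

Concerning the number of SAOs, \cite[Theorem 1]{KP} states the following as $\eps\to0$. For fixed $c\in(c_{\min},v_s)$ with $\mu\notin\mathbb N$, the number is $\lfloor\mu\rfloor$. For $c=v_s+\sqrt\eps c_2$ with $c_2\in(-1/(3v_s),0)$ fixed, which corresponds to $0<A<2$, it is unbounded. For fixed $c_2>0$ the orbits settle at $q$. This leaves open the resonances, the growth rate in the second regime, the gap between the first two regimes (pointed out in \cite{KP}), and the transition at $c_2=0$.

\subsection{Main results}
Let $\mathcal K\subset\mathbb R^4$ be any compact set of points whose layer orbits converge to points of $\mathcal C_a\setminus\{u=0\}$, and fix a small $\delta>0$. The \emph{passage} of an orbit from $\mathcal K$ starts at $t=\eps^{-1/2}$, after the initial layer. The orbit \emph{exits}, and the passage ends, when it first meets $\max(|u|,|y|,|z|)=\delta$ after having reached $y\ge-\delta^3$. Let $N$ be the number of zeros of $u$ during the passage. As in \cite{KP}, the number of SAOs is $N-1$.

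Let $\nu(\alpha)=\frac12(\alpha+\sqrt{\alpha^2-4})$, with $\im\nu\ge0$, and
\[
S_A(\alpha)=\int_{-\infty}^{\alpha}\frac{\re\nu(\sigma)}{A-\sigma}\,d\sigma,\qquad\alpha<A.
\]
Up to scaling, this is the way-in/way-out function proposed in \cite{KP}. For $A>0$ it has a unique zero $\alpha_e=\alpha_e(A)\in(0,A)$, and we define
\[
\Phi(A)=\frac A\pi\int_{-2}^{\alpha_e}\frac{\im\nu(\sigma)}{A-\sigma}\,d\sigma,\qquad
\Psi(A)=\frac{\im\nu(\alpha_e)}{2\pi\re\nu(\alpha_e)}.
\]
Since $\re\nu(\sigma)$ has the sign of $\sigma$, the function $AS_A(2)$ is strictly decreasing for $A>2$. With $A=\lambda+\lambda^{-1}$, $\lambda>1$, integration gives $S_A(2)=\lambda\log\lambda-A\log(\lambda-1)-1$. Hence $S_A(2)$ has a unique zero $A_*\approx3.266$, and
\[
\Phi(A)=\frac{2}{1+\sqrt{1-4/A^2}},\qquad\Psi(A)=0\qquad\text{for }A\ge A_*.
\]
For $A>2$, the weak unstable and weak stable eigenvalues of $q$ are
\[
\nu_u=\tfrac{\sqrt\eps}2\bigl(A-\sqrt{A^2-4}\bigr),\qquad \nu_s=\tfrac12\bigl(3-3c^2+\sqrt{(3-3c^2)^2-4\eps}\bigr).
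\]
Finally, put
\[
\mu_\eps=\frac{\nu_u}{|\nu_s|}+\frac{g}{3v_s(v_s+c)},\qquad \vartheta=\frac{|g|}{6v_s^2},\qquad \Delta=\eps^{-\vartheta}e^{-2\pi|g|/\sqrt\eps}.
\]

\begin{theorem}\label{main}
Fix $g<0$, $c_1\in(c_{\min},v_s)$, $A_1>A_*$, a small $\delta>0$ and $\mathcal K$. There are $C,\eps_0>0$ such that the following holds for all $0<\eps<\eps_0$, all $c\ge c_1$ with $A\ge-1$, and all orbits starting in $\mathcal K$.
\begin{enumerate}
\item If $c\le v_s-\Delta$, then the orbit exits and
\[
\Bigl|N-\mu\,\Phi(A)-\Psi(A)\log\bigl((v_s-c)\eps^{\vartheta}\bigr)\Bigr|\le C(1+A^{-1}).
\]
\item If $A\ge A_1$, then the number of SAOs is $\lfloor\mu_\eps+e\rfloor$ for some $|e|\le C\eps^{1/3}$.
\item If $v_s-\Delta\le c\le v_s+\Delta/C$, then the orbit exits and $C^{-1}\le N\Delta/\sqrt\eps\le C$. If $c\ge v_s+C\Delta$, then it converges to $q$ without exiting.
\end{enumerate}
Moreover, for every fixed $c\in(c_{\min},v_s)$, resonant or not, the number of SAOs is $\lfloor\mu\rfloor$ for all sufficiently small $\eps>0$.
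\end{theorem}

The order of the remainder in item 1 cannot be improved, see Remark \ref{sharp}. The return mechanism needed for MMOs was left open in \cite{KP}. We supply it for weak coupling.

\begin{theorem}\label{mmo}
Fix $g<0$ with $|g|$ sufficiently small, and $c_1,A_1$ as above. Let $\eps>0$ be small, $c\ge c_1$, $A\ge A_1$ and $\operatorname{dist}(\mu_\eps,\mathbb Z)\ge\eps^{1/4}$. Then \eqref{fhn} has a periodic orbit on which passages with $\lfloor\mu_\eps\rfloor$ SAOs alternate with large excursions. The sign of $u$ at successive exits is constant if $\lfloor\mu_\eps\rfloor$ is odd, and alternates if it is even.
\end{theorem}

\begin{remark}
The exact count rests on the phase integral \eqref{K} below. This is the supersymmetric WKB integral of Comtet, Bandrauk and Campbell \cite{CBC}, and Lemma \ref{model} is a form of its known exactness for the Rosen-Morse potential, see \cite{GMRB}. The values $\mu\in\mathbb N$ are resonances in the sense of Ackerberg and O'Malley, whose spectral nature was explained in \cite{dG}. A uniform Bohr-Sommerfeld rule for a fixed well is proved in \cite{KS}. Here the well degenerates as $c\to v_s$, and the problem is nonlinear.
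\end{remark}

\subsection{Comparison with numerical results}
For $g=-1$, the threshold $A_*$ corresponds to $c_2=-A_*/(6v_s)\approx-0.42$, the value found numerically in \cite{KP}. For $g=-1$, $c=1.24$, $\eps=0.01$ we get $A\approx3.87$ and $\mu_\eps\approx4.37$, and four SAOs are observed in \cite{KP}. Notice also that $\Phi(0^+)=\Phi(\infty)=1$, whereas $\Phi(2)\approx1.15$ and $\Phi(A_*)\approx1.12$. The count $\lfloor\mu\rfloor$ therefore fails at leading order in the saddle-node regime, although by a modest factor at these values.

\subsection{Overview}
In Section \ref{s2}, we reduce the system and describe the entry and the exit, uniformly in $c$. Section \ref{s3} treats $A\ge A_1$ and Section \ref{s4} treats $-1\le A\le A_1$. Together they prove Theorem \ref{main}. Theorem \ref{mmo} is proved in Section \ref{s5}, and Section \ref{s6} lists what remains open.

\section{GSPT-analysis of \eqref{fhn}}\label{s2}
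We abbreviate
\[
s=v_s,\quad G=-g,\quad h=\sqrt\eps,\quad k=\frac h{2G},\quad L=\log\frac1\eps .
\]
The constants $C$, and those implied by $\OO$, $\lesssim$ and $\asymp$, do not depend on $\eps$, $c$ or the initial point in $\mathcal K$.

\subsection{Analysis of the reduced problem}
Let $c_0=\sqrt{1+G/3}$, so that $1<c_0<c_{\min}$, and let $m_i=3(v_i^2-c_0^2)$. The critical manifold is a graph over $(v_1,v_2)$, and it is attracting where $m_1,m_2>0$ and $m_1m_2>G^2$. Multiplying the reduced vector field by $m_1m_2-G^2$ gives
\begin{equation}\label{des}
\dot v_i=-m_j(v_i-c)+G(v_j-c).
\end{equation}

\begin{lemma}\label{funnel}
For $c\in[c_1,s]$, every orbit of \eqref{des} in $\mathcal C_a$ remains there and tends to $f_1$, with $u^2/|y|\to0$.
\end{lemma}
\begin{proof}
Up to symmetry, a boundary point other than $f_1$ has $m_1=Gr$, $m_2=G/r$ with $r>1$. Then $v_1\le rv_2$, and so
\[
v_1-c_0=\frac{Gr}{3(v_1+c_0)}\ge\frac{G}{3(v_2+c_0)}=r(v_2-c_0).
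\]
Hence $\dot v_2\ge G(r-1)(c-c_0)>0$ and $\frac d{dt}(m_1m_2)=6G(rv_2-v_1/r^2)\dot v_2>0$, so the field points inwards.

In the $v$-plane $\mathcal C_a$ is convex and symmetric, so $x>s$ on it. Thus $y=3x-x^3-3xu^2-w_s$ is negative and increasing, and the orbit is bounded. By LaSalle's principle its limit set is an invariant subset of the boundary, hence equal to $f_1$. Near $f_1$ we have $\dot u=(\lambda_2+o(1))u$ and $m_1m_2-G^2\le(6s+o(1))|y|$. Therefore $\frac d{dt}\log(u^2/|y|)\le2\lambda_2-\lambda_1+o(1)$, and $2\lambda_2-\lambda_1<0$.
\end{proof}

\subsection{Center manifold reduction}
As in \cite{KP}, system \eqref{xu} has an attracting center manifold $x=X(u,y,z)$ near $f_1$, of any finite smoothness and even in $(u,z)$. It is uniform in $c$, since we can treat $\eps$ and $\eps(s-c)$ as small parameters. Put
\[
\bar x=X(0,y,0),\qquad a=3(s^2-\bar x^2)=\tfrac{3s}{G}y+\OO(y^2+\eps).
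\]
The invariance equation and evenness give
\begin{equation}\label{X}
X-\bar x=-\tfrac{3s}{2G}u^2+\OO\bigl((|a|+\eps+u^2)u^2+|uz|+z^2\bigr).
\end{equation}
On $u=z=0$ the invariance equation reads $y=3\bar x-\bar x^3-w_s-\eps(\bar x-c)\,d\bar x/dy$. Differentiating it, we find that $\dot a=\eps p(a)$ there, with
\begin{equation}\label{p}
p(a)=\frac{hA-a}{\Gamma(a)},\qquad
\Gamma=\frac{\bar x+c}{2\bar x}\Bigl(3(\bar x^2-1)+\eps\frac{d}{d\bar x}\frac{\bar x-c}{3-3\bar x^2}\Bigr)+\OO(\eps^2),
\end{equation}
where $\bar x=\sqrt{s^2-a/3}$. Here $\Gamma\asymp1$ is bounded in $C^3$, and $p(0)=\kappa^{-1}(1+\OO(\eps))$.

Fix a small $\eta_0>0$. By Lemma \ref{funnel}, Fenichel's theory \cite{F} and compactness, there is a time $t_0\asymp1/\eps$ at which
\begin{equation}\label{t0}
-\eta_0\le a<0,\qquad |a|\asymp|z|\asymp1,\qquad u^2\le\eta_0|a|,\qquad\dot u=\OO(\eps).
\end{equation}
The passage contains no zero of $u$ before $t_0$. We may assume that by time $t_0$ the orbit has spent a time $\asymp1/\eps$ in $y\ge-\delta^3$.

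The orbit need not lie on the center manifold. However, $\zeta=x-X$ satisfies $\dot\zeta=(-2G+\OO(\delta))\zeta$, whereas $\eps u^2+z^2$ has logarithmic derivative $\OO(\delta)$. So $|\zeta|+|\dot\zeta|\le\eps u^2+z^2$ from $t_0$ until the exit, and $\zeta$ is absorbed by the remainder in \eqref{X}.

We now use the scaling of \cite{KP}: $u=h^{1/2}U$, $z=h^{3/2}Z$, $a=h\alpha$, $T=ht$. From $t_0$ until the exit, the orbit satisfies
\begin{equation}\label{nf}
U'=-Z+\ha U,\qquad Z'=U,\qquad\alpha'=p(h\alpha)+P,\qquad \ha=\alpha+b.
\end{equation}
With $\beta=9s^2/G-1>5$ and $\mathcal R=(1+|\alpha|+U^2)U^2+|UZ|+hZ^2$, we have
\begin{equation}\label{bP}
b=\beta U^2+\OO(h\mathcal R),\qquad P=-k(\beta+1)U^2+\OO(h^2\mathcal R),\qquad b'=\OO(\mathcal R).
\end{equation}
The last bound follows by differentiating $3(\bar x^2-X^2)-u^2$, which vanishes to second order on $u=z=0$. In particular, for small $\delta$ and with $C$ independent of $\delta$,
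\begin{equation}\label{crude}
b\ge4U^2-Ch^2Z^2,\qquad |b|+|P|/h\le C(U^2+h^2Z^2).
\end{equation}
We use polar coordinates $\rho^2=U^2+Z^2$, $\tan\theta=-U/Z$, with $\theta\in(0,\pi/4)$ at $t_0$. Then
\begin{equation}\label{polar}
(\rho^2)'=2\ha U^2,\qquad\theta'=F(\ha,\theta):=1+\ha\sin\theta\cos\theta .
\end{equation}
Multiples of $\pi/2$ are crossed only upwards. Hence $N=\lfloor\theta/\pi\rfloor$ at the exit.

\subsection{The entry}
\begin{lemma}\label{entry}
Let $\alpha_0$ be the value of $\alpha$ at $t_0$. Then $\alpha$ increases to $-3$, and meanwhile $0<\tan\theta\le2/|\alpha|$ and
\begin{equation}\label{ent}
\log\rho=-\tfrac32\log h+\int_{\alpha_0}^{\alpha}\frac{\nu(\sigma)}{p(h\sigma)}\,d\sigma+\OO(1).
\end{equation}
For bounded $A$, we have at $\alpha=-3$
\begin{equation}\label{W}
\rho^2\asymp W(-3),\qquad\text{where}\quad W(\alpha):=h^{-1-2\vartheta}e^{2S_A(\alpha)/k}.
\end{equation}
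\end{lemma}
\begin{proof}
Let $r=-U/Z$, so that $r'=1+\ha r+r^2$, and put $\chi=|\alpha|r$, $\xi=Z^2/|\alpha|^3$. By \eqref{t0}, the inequalities $0.9\le\chi\le2$ and $\xi\le2\eta_0$ hold initially. While they hold, \eqref{crude} and $p\gtrsim h|\alpha|$ give $|b|\lesssim\xi|\alpha|$ and $|P|\lesssim\xi p$. Since $\kappa^{-1}<\frac12$, it follows that $0<\alpha'\le0.55$. Now
\[
\frac{\chi'}{|\alpha|}=1-\chi+\frac{\chi^2-\alpha'\chi}{\alpha^2}+\OO(\eta_0),\qquad
\frac{\xi'}{\xi}=\frac{3\alpha'-2\chi}{|\alpha|}\le-\frac{0.15}{|\alpha|}.
\]
So the inequalities persist for $\alpha\le-3$, and $\int\xi|\alpha|^{-1}dT\le C$.

The difference $e=r+\nu(\alpha)$ satisfies $e'=(\alpha+r-\nu)e+\OO(\xi+\alpha'/\alpha^2)$, with $\alpha+r-\nu\le-|\alpha|/2$. Hence
\[
(|e|/|\alpha|)'\le-|e|/3+C\xi/|\alpha|+C\alpha'/|\alpha|^3,
\]
and $\int|e|\,dT\le C$. As $(\log|Z|)'=\nu\alpha'/p-\nu P/p-e$ and $\rho\asymp|Z|$, we obtain \eqref{ent}.

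For bounded $A$, \eqref{p} gives $\Gamma(h\sigma)/h=k^{-1}-(1-\vartheta)\sigma+\OO(1+h\sigma^2)$. Also $\nu(\sigma)/(A-\sigma)=-\sigma^{-2}+\OO(|\sigma|^{-3})$ and $|\alpha_0|\asymp1/h$. The integral in \eqref{ent} up to $-3$ is therefore $k^{-1}S_A(-3)+(1-\vartheta)\log h+\OO(1)$.
\end{proof}

\subsection{The exit}
Before the exit we have $\frac d{dt}(uz)\le u^2-z^2/2$. With \eqref{crude} this gives, on any time interval,
\begin{equation}\label{int}
h^2\!\int Z^2dT\le2\int U^2dT+1,\qquad\int|P|\,dT\le Ch\Bigl(1+\int U^2dT\Bigr).
\end{equation}
Since $p(h\alpha)$ has the sign of $A-\alpha$, it follows that
\begin{equation}\label{low}
\alpha(T)\ge\min(\alpha(T_0),A)-Ch\Bigl(1+\int_{T_0}^TU^2dT\Bigr),\qquad T\ge T_0.
\end{equation}
Put $V=|U|$, $Y=Z\operatorname{sgn}U$ (the right limit at a zero of $U$), and $\ell=\max(V,|Z|^{1/3})$.

\begin{lemma}\label{exit}
\textup{(a)} If $\ell\ge20$ and $\alpha\ge-3$ at time $T_0$, then the orbit exits after at most one further zero of $U$. There is none if also $Y\le V^3$ at $T_0$.

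\textup{(b)} Fix $d>0$. If $\min(\alpha,A)\ge2+d$, $\rho\le1$ and $\theta\le n\pi-\pi/4$ at some time, with $n\in\mathbb N$, then the orbit exits and $N\le n-1$.
\end{lemma}
\begin{proof}
(a) Let $m(T)=\max_{[T_0,T]}\ell$. As long as there has been at most one further zero, $\int U^2\le m\int|Z'|\le4m^4$. Since $hm^2\le\delta^{2/3}$, \eqref{low} gives $\alpha\ge-m^2/100$. Using \eqref{crude} and $h^2|UZ|\le\delta^2$, we get
\[
Y'=V,\qquad V'\ge-Y+4V^3-m^3/50 .
\]
There are three cases, and in each we argue up to the exit.

If $V\ge m/2$ and $Y\le V^3$, then $V'\ge2V^3$. Both inequalities persist, and the orbit exits without a zero.

If $V<m/2$ and $Y=-m^3$, then $V'\ge m^3/4$ as long as $Y\le-m^3/2$. So $V$ reaches $m/2$ within time $2/m^2$, during which $Y$ changes by at most $1/m$. This leads to the first case.

If $0<V^3<Y=m^3$, then this persists until $V^3=Y$, which is the first case, or until $U$ vanishes, which gives the second. It cannot persist forever: $Y$ is bounded, so we would have $\int U^2<\infty=\int Z^2$, contrary to \eqref{int}.

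(b) While $\ell\le20$ and $\ha>2$, \eqref{polar} gives $\int U^2\le C$. Then $\ha\ge2+d-Ch$ by \eqref{crude} and \eqref{low}. So $\ha>2$ persists, and $\theta$ cannot exceed $n\pi-\pi/4$, where $F<0$. As $\rho$ is nondecreasing, \eqref{int} shows that the orbit exits or reaches $\ell=20$. If $\theta<(n-1)\pi$ at that time, we apply the first part of (a). Otherwise $Y\le0$ or $0<Y\le V$. Then $Y\le V^3$, and the second part applies.
\end{proof}

\section{Analysis of the cusped node}\label{s3}
In this section $A\ge A_1$. The idea is to use $\ha$ as the independent variable. All nonlinear terms then enter the equation for $\theta$ through the speed $\ha'$, and we compare this speed with a quadratic polynomial. For a positive function $\tilde p$ on $[-2,2]$, let
\begin{equation}\label{K}
K[\tilde p]=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-\alpha^2}}{\tilde p(\alpha)}\,d\alpha .
\end{equation}

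\subsection{A solvable comparison equation}
\begin{lemma}\label{model}
Let $\tilde p=\gamma(\alpha_+-\alpha)(\alpha-\alpha_-)$ with $\gamma>0$, $\pm\alpha_\pm>2$ and $K[\tilde p]=n\in\mathbb N$. Then $\tilde p\,d\theta/d\alpha=F(\alpha,\theta)$ has a nondecreasing solution $\tilde\theta$ on $(\alpha_-,\alpha_+)$ such that
\[
0<\tilde\theta\le\arctan|\nu(\alpha)|\ \text{ for }\alpha\le-2,\qquad 0<n\pi-\tilde\theta\le\arctan|\nu(-\alpha)|\ \text{ for }\alpha\ge2 .
\]
\end{lemma}
\begin{proof}
Define $r_\pm\in(0,1)$ by $r_\pm+r_\pm^{-1}=|\alpha_\pm|$, and let $J=\gamma(\alpha_+-\alpha_-)$. Partial fractions give $n=(r_++r_-)/J$. The equation $(\tilde p\partial_\alpha)^2Z-\alpha\tilde p\partial_\alpha Z+Z=0$ is Fuchsian. Its exponents are $-r_\pm/J$, $-1/(r_\pm J)$ at $\alpha_\pm$, and $0$, $1+1/\gamma$ at $\infty$. Hence it has the solution
\[
Z=(\alpha-\alpha_-)^{-r_-/J}(\alpha_+-\alpha)^{-r_+/J}\,\Pi(\alpha),
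\]
where $\Pi$ is the Jacobi polynomial of degree $n$ for $[\alpha_-,\alpha_+]$ with the positive parameters $(r_\pm^{-1}-r_\pm)/J$. It has $n$ simple zeros in the interval. So the angle $\tilde\theta$ of this solution runs from $\arctan r_-$ to $n\pi-\arctan r_+$.

On $(\alpha_-,-2)$ the curve $\theta=\arctan|\nu(\alpha)|$ is an increasing nullcline, with $F>0$ below it and $F<0$ just above it. It can be crossed only downwards. A solution lying above it near $\alpha_-$ is decreasing there, so it cannot share the limit $\arctan r_-$ of the nullcline. Thus $\tilde\theta$ lies below it. The interval $(2,\alpha_+)$ is handled by the reflection
\begin{equation}\label{refl}
(\alpha,\theta)\mapsto(-\alpha,n\pi-\theta),
\end{equation}
which preserves $F$. Finally, $F\ge0$ for $|\alpha|\le2$.
\end{proof}

\begin{lemma}\label{comp}
For each $d>0$ there is a $C_d$ with the following property. Let $\tilde p$ be as in Lemma \ref{model} and $2+2d\le R<\min|\alpha_\pm|$. Suppose that $\hat p$ is continuous, with $0<\hat p\le\bar p$ and $\tilde p\le2$ on $[-R,R]$. Let $\hat p\,d\theta/d\alpha=F(\alpha,\theta)$ with $\theta(-R)\in[0,\pi/4]$, and let $\varsigma\ge C_d\exp(-R^2/(C_d\bar p))$.

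If $\tilde p/\hat p\ge1+\varsigma$ on $[-R,R]$, then $\theta(R)>n\pi$. If $\tilde p/\hat p\le1-\varsigma$ on $[-R,R]$, then $\theta(R)<n\pi-\pi/4$.
\end{lemma}
\begin{proof}
Constants depend only on $d$. The difference $D=\theta-\tilde\theta$ satisfies
\[
\frac{dD}{d\alpha}=\lambda D+\Bigl(\frac{\tilde p}{\hat p}-1\Bigr)\frac{d\tilde\theta}{d\alpha},\qquad
\lambda=\frac{\alpha}{\hat p}\cos(\theta+\tilde\theta)\frac{\sin D}{D}.
\]
On $[-R,-2]$ both angles lie in $[0,\pi/4]$, so $\lambda\le0$. On $[-R,-2-d]$ we have $\tilde\theta\le\theta_d:=\arctan|\nu(-2-d)|<\pi/4$, so $\lambda\le-|\alpha|/(C\bar p)$. Moreover, $\tilde\theta(-2)-\tilde\theta(-2-d)\ge1/C$. Indeed, if this increment is less than $(\pi/4-\theta_d)/2$, then $F(\alpha,\tilde\theta)\ge1/C$ on an interval of length $1/C$ ending at $-2$.

In the first case, variation of constants now gives
\[
D(-2)\exp\Bigl(-\int_{-2-d}^{-2}\lambda\,d\alpha\Bigr)\ge-e^{-R^2/(C\bar p)}+\varsigma/C>0 .
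\]
Hence $D>0$ on $[-2,R]$. If $\theta(R)\le n\pi$, then $\theta(R)\in[n\pi-\pi/4,n\pi]$, and the same argument after the reflection \eqref{refl} gives $D(2)<0$. This is a contradiction.

In the second case we get $D<0$ on $[-2,R]$ in the same way. Then $\theta(R)\ge n\pi-\pi/4$ would imply $D(2)>0$.
\end{proof}

\subsection{Completing the analysis of the cusped node}
\begin{proposition}\label{count}
Let $A\ge A_1$ and $K=K[p(h\,\cdot)]$. Then the orbit exits, and $N=\lfloor K+\OO(\kappa^2\eps^{4/3})\rfloor$.
\end{proposition}
\begin{proof}
Notice that $K\asymp\kappa\asymp(hA)^{-1}$. Take a small $d>0$, and let $R=L^{2/3}$ if $\kappa\le L^2$ and $R=2+2d$ otherwise. Then $p(h\alpha)\asymp1/\kappa$ on $[-2R,R]$. Let $T_+$ be the first time at which either $\ha=R$, or $\ha\ge2+2d$ and $|Z|\le|U|$. We first suppose that $\kappa\ge2.95$.

\emph{Step 1: $\rho^2\le\eps^{7/5}$ from $\alpha=-2R$ until $T_+$.} While this bound holds, \eqref{bP} gives
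\begin{equation}\label{speed}
\ha'=p(h\ha)+\OO(R\rho^2)\asymp1/\kappa .
\end{equation}
Inserting $\nu(\sigma)\le-1/|\sigma|$ and $p(a)\le\kappa^{-1}+C|a|$ in \eqref{ent} gives $\rho\lesssim h^{-3/2}(C\kappa h|\alpha|)^\kappa$ for $\alpha\le-3$. The remaining time until $T_+$ is $\OO(\kappa R)$. During this time $(\log\rho)'\le3$ where $\ha\le2+2d$, and afterwards $|Z'|=|U|\le|Z|$. Therefore
\[
\rho\lesssim h^{-3/2}\bigl(\kappa he^{CR}\bigr)^\kappa .
\]
For $\kappa\le L^2$ this says $\rho^2\le\eps^{(1-o(1))\kappa-3/2}$. For $\kappa>L^2$ and $A$ larger than a constant $A_2$, it gives $\rho\lesssim h^{-3/2}e^{-\kappa}$. In both cases the assumed bound is improved, and so it persists.

For $A\in[A_1,A_2]$ we have $S_A(2)<0$, so we can choose $d$ with $S_A\le-1/C$ on $[-3,2+2d]$. With $\ha$ frozen, the time-$T$ map of the $(U,Z)$-equations has norm at most $C(1+T)e^{T\re\nu(\ha)}$. We apply this on consecutive time intervals of large fixed length, on each of which $\ha$ varies by $\OO(h)$. With \eqref{W}, this yields $k\log\rho\le S_A(\ha)+o(1)$. So $\rho$ is exponentially small.

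\emph{Step 2: comparison.} Write $\ha'=\hat p(\ha)$, let $p_2$ be the quadratic Taylor polynomial of $p(h\,\cdot)$ at $0$, and let $\varsigma=\kappa\eps^{4/3}$. By \eqref{speed},
\[
\hat p=p_2+\OO(R\eps^{7/5}+h^3R^3)=p_2(1+o(\varsigma)),\qquad K[p_2]=K(1+o(\varsigma)).
\]
If $\ha(T_+)<R$, we extend $\hat p$ continuously up to $R$ with the same estimate. For $\eps=0$,
\[
p=2-\frac{c-1}{\bar x-1}-\frac{c+1}{\bar x+1}
\]
is increasing and strictly concave in $\bar x$, and $\bar x$ is concave in $a$. Thus $p_2$ is strictly concave, and it is positive on $[-R,R]$.

Since $\kappa R^2\ge L^{4/3}$, Lemma \ref{comp} applies to $\tilde p=(K[p_2]/n)p_2$, both for $n=n_-:=\lfloor K(1-2\varsigma)\rfloor$ and for $n=n_+:=\lceil K(1+2\varsigma)\rceil$. The sector $|Z|\le|U|$ is forward invariant when $\ha>2$, so its conclusions transfer from $\ha=R$ to the time $T_+$:
\begin{equation}\label{trap}
n_-\pi<\theta(T_+)\le n_+\pi-\pi/4 .
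\end{equation}
By Lemma \ref{exit}(b), the orbit exits and $n_-\le N\le n_+-1$.

If $\kappa<2.95$, the same argument works with $\rho^2\le\eps^{2/5}$ and $\varsigma=\eps^{1/3}$. In this case $K=\kappa+o(1)$ lies in a compact subset of $(2,3)$, so $N=2=\lfloor K\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $A\ge A_1$]
We have $\kappa^2\eps^{4/3}\lesssim\eps^{1/3}$, so it remains to evaluate $K$. Since $\Gamma(h\alpha)=\Gamma(0)+\OO(h)$ on $[-2,2]$,
\[
K=\kappa\Phi(A)(1+\OO(h))=\mu\Phi(A)+\OO(1).
\]
This is item 1.

Let $\Gamma^*$ be the explicit part of $\Gamma$ in \eqref{p}, which is smooth for $\bar x>1$, and write
\[
\frac{\Gamma^*(a)}{hA-a}=\frac{\Gamma^*(hA)}{hA-a}+\varrho(a).
\]
Then $\varrho$ is bounded in $C^2$, and \eqref{K} gives $K=\Gamma^*(hA)\nu_u/\eps+\varrho(0)+\OO(\eps)$. Here
\begin{align*}
\Gamma^*(hA)&=3(c^2-1)-\frac{\eps}{3(c^2-1)}=\frac{\eps}{|\nu_s|}+\OO(\eps^2),\\
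\varrho(0)&=\kappa-\frac{c^2-1}{s^2-c^2}+\OO(\eps)=1+\frac{g}{3s(s+c)}+\OO(\eps).
\end{align*}
Hence $K=1+\mu_\eps+\OO(\eps)$, which is item 2.

For bounded $\kappa$ we have $K=(1/p)(0)+\frac\eps2(1/p)''(0)+\OO(\eps^{3/2})$. By \eqref{p}, the first term is $\kappa-\eps(\kappa-1)/(4g^2)+\OO(\eps^2)$. In the second term we may use $1/p=(\bar x^2-1)/(2\bar x(\bar x-c))$ and $\partial_a=-(6\bar x)^{-1}\partial_{\bar x}$. The result is
\[
K=\kappa+\frac{\eps\,\mathcal P(\kappa)}{4g^2}+\OO(\eps^{3/2}),\qquad
\mathcal P(\kappa)=\kappa^3-\frac{s^2+3}{4s^2}\kappa^2-\Bigl(1+\frac{(s^2+3)(s^2-1)}{8s^4}\Bigr)\kappa+1 .
\]
As $s>1$, we have $\mathcal P(\kappa)>\kappa^3-\kappa^2-2\kappa+1>0$ for $\kappa\ge2$. This positive correction dominates the error $\OO(\eps^{4/3})$ in Proposition \ref{count}. So $N=\lfloor\kappa\rfloor$ for every fixed $c$, which is the last assertion.
\end{proof}

\begin{remark}
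The proof also locates the transitions. For fixed $n\ge2$, the number of SAOs changes from $n-1$ to $n$ within the window $\mu=n-\eps\mathcal P(n+1)/(4g^2)+\OO(\eps^{4/3})$.
\end{remark}

\section{Analysis of the cusped saddle-node}\label{s4}
We turn to $-1\le A\le A_1$. Since $S_0(-2)=1-\pi/2$ and $\re\nu=\alpha/2$ on $[-2,2]$,
\begin{equation}\label{Ssmall}
S_A(\alpha)=-\frac\pi2-\frac\alpha2-\frac A2\log(A-\alpha)+\OO(|A|),\qquad|A|\le1,\quad-2\le\alpha<A .
\end{equation}
As $A\to0^+$, this gives
\begin{equation}\label{Asmall}
\log(A-\alpha_e)=-\frac\pi A+\OO(1),\qquad\Phi=1+\OO(A),\qquad\Psi=\frac1{\pi A}+\OO(A).
\end{equation}
It follows that $\alpha_e\asymp A$ and that $S_A\le-1/C$ on $[-3,\alpha_e/2]$, uniformly for $0<A\le A_1$.

\subsection{The linear stage}
Set $T=0$ at $\alpha=-3$, and define
\[
\ba(T)=A-(A+3)e^{-kT},\qquad Q=\ba^2/4-1,\qquad\omega=\max(h^{1/3},|Q|^{1/2}).
\]
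We write $W=W(\ba(T))$, so that $(\log W)'=2\re\nu(\ba)$. For a small $\eta>0$, let $T_1\le\infty$ be the first time at which
\begin{equation}\label{stop}
\int_0^{T}\rho^2\omega^{-1}dT=\eta,
\end{equation}
or, if $A\ge1$, at which $\ba=\min\{2-h^{2/3},(\alpha_e+A)/2\}$.

\begin{lemma}\label{lin}
On $[0,T_1]$, with constants independent of $\eta$, we have $\rho^2\lesssim\eta$ and
\begin{gather}
|\alpha-\ba|\lesssim he^{-kT/2}+h\int_0^Te^{-k(T-\tau)/2}\rho(\tau)^2d\tau,\label{dev}\\
\omega W\lesssim\rho^2\lesssim W/\omega .\label{amp}
\end{gather}
The number of zeros of $U$ in $[0,T]$ is $\frac1\pi\int_0^T\im\nu(\ba)\,dT+\OO(1)$.
\end{lemma}
\begin{proof}
By \eqref{W}, $\rho(0)$ is exponentially small. While $\alpha$ and $\rho$ are bounded, $(\rho^2)'\lesssim\rho^2$, so $\rho^2\lesssim\eta$. Moreover,
\[
(\alpha-\ba)'=-k(1+\OO(h))(\alpha-\ba)+\OO(h^2e^{-kT}+h\rho^2).
\]
This gives \eqref{dev} and shows that boundedness persists. Hence $|\alpha-\ba|+|\alpha'|$ is $\OO(h)$ and has a bounded integral.

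The function $\psi=Z\exp(-\frac12\int_0^T\ha)$ solves
\[
\psi''=(Q+\varphi)\psi,\qquad\varphi=\tfrac14(\ha^2-\ba^2)-\tfrac12\ha'=\OO(|\alpha-\ba|+|\alpha'|+\rho^2).
\]
Where $\omega\le\frac12$, the definition of $T_1$ ensures that $\ba'\asymp h$. Consequently $\int|\varphi|/\omega\,dT\le C$.

We use the Liouville-Green theorem \cite[Ch.~6, Theorems 2.1 and 2.2]{O}. On an interval where $Q\ne0$, it provides solutions $|Q|^{-1/4}\exp(\pm\int\sqrt Q)(1+e_\pm)$ with
\[
|e_\pm|,\ \tfrac12|Q|^{-1/2}|e_\pm'|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int\Bigl(|Q|^{-1/4}\bigl|(|Q|^{-1/4})''\bigr|+|\varphi||Q|^{-1/2}\Bigr)dT .
\]
Take a large constant $M$. On the set $|Q|\ge Mh^{2/3}$ the quantity $|Q'||Q|^{-3/2}$ is small, and $\mathcal V\le C+Ch\int|Q|^{-5/2}d\ba\le C$. We split this set into a bounded number of intervals, on each of which $\mathcal V$ is small.

Let $H=\omega\psi^2+\psi'^2/\omega$. On an interval with $Q<0$, $H$ changes by a bounded factor, and the angle of $(\psi',\omega\psi)$ advances by $\int|Q|^{1/2}+\OO(1)$. The intervals with $Q>0$ come first. On them $\rho$ decreases, so $\varphi=\OO(h)$ and $Q+\varphi>0$. Thus $\psi\psi'>0$, which holds at $T=0$ by Lemma \ref{entry}, persists. The coefficient of the growing solution is then comparable to $H^{1/2}$ at the start of each interval, and $H$ grows by a factor $\asymp\exp(2\int\sqrt Q)$.

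The set $|Q|\le Mh^{2/3}$ has length $\OO(h^{-1/3})$. There the derivatives of $\log H$ and of the angle are $\OO(h^{1/3}+|\varphi|/\omega)$, so both change by $\OO(1)$.

Since $\int(\ha-\ba)=\OO(1)$, we conclude from \eqref{W} that $H\exp\int_0^T\ha\asymp W$. This gives \eqref{amp}. The count follows because the zeros of $U$ and $Z$ interlace.
\end{proof}

\subsection{The nonlinear stage}
Suppose that $T_1<\infty$, and let $\rho_1,\omega_1$ be the values of $\rho,\omega$ at $T_1$.

\begin{lemma}\label{strong}
Fix $\gamma>0$. If $\ba(T_1)\ge\gamma$, then the orbit exits after $\OO(1+\omega_1|\log\rho_1|)$ further zeros of $U$. If $\ba(T_1)=2-h^{2/3}$, this number is $\OO(1)$.
\end{lemma}
\begin{proof}
While $\ell\le20$, the argument of Lemma \ref{exit}(b) gives $\int U^2\le C$, $\int|P|\le Ch$ and $\ba(T_1)-Ch\le\ha\le C$. For a small $\gamma'>0$ we then have $(\rho^2-\gamma'UZ)'\gtrsim\rho^2$. So $\ell=20$ is reached in time $\OO(1+|\log\rho_1|)$. As $\ha\ge2-C\omega_1^2$, equation \eqref{polar} shows that consecutive zeros are at least $1/(C\omega_1)$ apart.

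If $\ba(T_1)=2-h^{2/3}$, then $A-2\ge1/C$ and $\omega_1\asymp h^{1/3}$. Hence $\ha>2$ after a time $\OO(h^{-1/3})$, and from then until $\ell=20$ there is at most one zero. Lemma \ref{exit}(a) completes the proof.
\end{proof}

For small $\alpha$ and $\rho$ we use averaging. Let $\phi_1,\phi_2$ be periodic primitives of $1-2\sin^2\theta$ and $\frac34-2\sin^4\theta$, and put
\[
E=\rho^2\exp(\alpha\phi_1+\beta\rho^2\phi_2),\qquad\tilde\alpha=\alpha-\tfrac12k(\beta+1)\rho^2\phi_1 .
\]
By \eqref{nf}, \eqref{bP} and \eqref{polar},
\begin{equation}\label{av}
E'=E\bigl(\tilde\alpha+\tfrac34\beta E+e_1\bigr),\qquad
\tilde\alpha'=k\bigl(A-\tilde\alpha-\tfrac12(\beta+1)E+e_2\bigr),
\end{equation}
where $|e_1|+|e_2|\lesssim(|\tilde\alpha|+E+h)(|\tilde\alpha|+E)+h|A|$.

\begin{lemma}\label{weak}
There is a $\rho_0>0$, independent of $\eta$, with the following property. Suppose that
\[
\rho_1\le\rho_0,\qquad-\rho_1^2/10\le A\le\min(\rho_0,h^{-1/2}\rho_1^2),\qquad-0.65\beta\rho_1^2\le\alpha(T_1)\le\rho_0 .
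\]
Then the orbit exits after $\OO(\rho_1^{-2})$ further zeros of $U$.
\end{lemma}
\begin{proof}
While $E(T_1)\le E\le E_0:=4\rho_0^2$, we have $\alpha\le2\rho_0$ and $h|A|=o(E)$. The orbit starts in the region $\tilde\alpha\ge-\frac23\beta E$, where \eqref{av} gives $E'\ge\beta E^2/20$. On the boundary of this region,
\[
\tilde\alpha'\ge kE\bigl(\tfrac\beta6-\tfrac12-\tfrac1{10}-\OO(\rho_0)\bigr)>0,
\]
since $\beta>5$. So the orbit stays in the region and reaches $E=E_0$ in time $\OO(\rho_1^{-2})$.

For $h=0$, $\alpha$ is constant and $U'=-Z+(\alpha+\beta U^2)U$, $Z'=U$. This system has no cycle for $\alpha\ge0$. For $\alpha<0$ it is the van der Pol equation in reversed time, as observed in \cite{KP}, so its only cycle is repelling \cite[Section 3.8]{Pe}. For the relevant values of $\alpha$, the closed curve $E=E_0$ is crossed only outwards. By the Poincar\'e-Bendixson theorem, all orbits starting on it are therefore unbounded. By compactness and continuous dependence, our orbit reaches $\ell=20$ in bounded time, and Lemma \ref{exit}(a) applies.
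\end{proof}

\subsection{Completing the analysis of the cusped saddle-node}
\begin{proof}[Proof of Theorem \ref{main} for $-1\le A\le A_1$]
We have $(kA)^{-1}=\mu+\OO(1)$ and $Ah^{1+2\vartheta}\asymp(s-c)\eps^\vartheta$ for $A>0$. Item 1 is therefore equivalent to
\begin{equation}\label{goal}
N=\frac{\Phi(A)}{kA}+\Psi(A)\log(Ah^{1+2\vartheta})+\OO(1/A).
\end{equation}

\emph{Case 1: $A\ge h^4$.} Until $\ba=\alpha_e/2$, which takes a time $\OO(L/h)$, we have $W\le e^{-1/(Ch)}$. Afterwards $(\log W)'\asymp A$, and $\omega$ is nonincreasing up to $T_1$. Let $\bar T$ be the later time at which $W=A$.

The lower bound in \eqref{amp} shows that $T_1<\infty$ and that $W\lesssim\eta A$ at $T_1$. In particular $T_1\le\bar T+C/A$ and $\ba(T_1)<\alpha_e$. So either $\ba(T_1)=2-h^{2/3}$, or \eqref{stop} holds at $T_1$. We claim that in both situations the orbit exits and
\begin{equation}\label{Nbar}
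N=\frac1\pi\int_0^{\bar T}\im\nu(\ba)\,dT+\OO(1/A).
\end{equation}
In the first situation $\int_{T_1-C}^\infty\im\nu(\ba)\,dT=\OO(1)$, and the claim follows from Lemmas \ref{lin} and \ref{strong}.

In the second situation, \eqref{amp} gives $W\gtrsim\eta A\omega_1^2$ at $T_1$. Therefore
\[
\rho_1^2\gtrsim\eta A\omega_1^3,\qquad|T_1-\bar T|\lesssim(1+|\log\omega_1|)/A .
\]
Between these two times $\im\nu\lesssim\omega_1$: for $A\le1$ we have $\omega_1\asymp1$, and otherwise $\ba$ changes by only $\OO(hL)$. So the integral of $\im\nu$ between them is $\OO(1/A)$. If $A\ge\rho_0/2$, Lemma \ref{strong} leaves $\OO(1)$ zeros after $T_1$. If $A<\rho_0/2$, then $T_1\gtrsim1/(hA)$ and $\rho^2\lesssim\eta A$ on $[0,T_1]$. So \eqref{dev} gives $|\alpha-\ba|\lesssim(h+\eta)A$ at $T_1$. For small $\eta$ we get $0\le\alpha(T_1)\le2A$, and Lemma \ref{weak} leaves $\OO(1/A)$ zeros. This proves \eqref{Nbar}.

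Let $T_e>\bar T$ be the time at which $\ba=\alpha_e$. Then
\[
\frac1\pi\int_0^{T_e}\im\nu\,dT=\frac{\Phi(A)}{kA},\qquad\int_{\bar T}^{T_e}2\re\nu\,dT=-\log(Ah^{1+2\vartheta})=\OO(L).
\]
On $[\bar T,T_e]$ we thus have $S_A(\ba)=\OO(hL)$. Also $S_A'(\ba)\gtrsim1/A$ there, since for small $A$ formula \eqref{Ssmall} gives $A-\ba\lesssim A^2$. Hence $\alpha_e-\ba\lesssim AhL$, and
\[
\frac{\im\nu(\ba)}{2\pi\re\nu(\ba)}=\Psi(A)+\OO\bigl(\sqrt{hL}/A\bigr).
\]
Now \eqref{goal} follows from \eqref{Nbar}.

\emph{Case 2: $|A|\le h^4$.} Let $\Lambda=\Delta/h=h^{-1-2\vartheta}e^{-\pi/k}$. By \eqref{Ssmall}, $W\le e^{-1/(Ch)}$ for $T\le h^{-2}$, and $W\asymp\Lambda e^{AT}$ afterwards. Up to an exponentially small term, the integral in \eqref{stop} is therefore comparable to $\Lambda\int_0^Te^{A\tau}d\tau$.

If $A\le-C\Lambda$ with $C$ large, then $T_1=\infty$. Hence $\rho\to0$, $\alpha\to A$, and the orbit converges to $q$.

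If $A\ge-\Lambda/C$ with $C$ large, then $h^{-4}\le T_1<\infty$, $\rho_1^2\asymp\Lambda+|A|$ and $A\ge-\rho_1^2/10$. On $[T_1-h^{-2},T_1]$, \eqref{dev} and \eqref{amp} give $|\alpha|+\rho^2\lesssim\rho_1^2\lesssim h^4$. So $\rho=(1+o(1))\rho_1$ there by \eqref{polar}. Integrating the second equation in \eqref{av} over this interval gives
\[
\alpha(T_1)=A-\bigl(\tfrac12(\beta+1)+o(1)\bigr)\rho_1^2\ge-0.65\beta\rho_1^2 .
\]
By Lemmas \ref{lin} and \ref{weak}, the orbit exits and
\[
0\le N-\frac{T_1}\pi+\frac Ch\lesssim\frac1{\Lambda+|A|}.
\]
For $A\lesssim\Lambda$ we have $T_1\asymp1/\Lambda$, and so $N\asymp\sqrt\eps/\Delta$. For $A\ge\Lambda$ we have $AT_1=\log(A/\Lambda)+\OO(1)$, which gives \eqref{goal} in view of \eqref{Asmall}.

\emph{Case 3: $-1\le A\le-h^4$.} Here $W$ is exponentially small at $T=0$, and $(\log W)'\le-h^4/C$. So $T_1=\infty$, and the orbit converges to $q$.

Since $A/\Lambda=3(s+c)(s-c)/\Delta$, these cases prove items 1 and 3.
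\end{proof}

\begin{remark}\label{sharp}
If we add $\log|z(t_0)|$ to the right side of \eqref{ent}, its remainder no longer depends on a lower bound for $|z(t_0)|$. Then $W$ gains the factor $z(t_0)^2$, and \eqref{goal} gains the term $-2\Psi(A)\log|z(t_0)|$. Since $\Psi\asymp1/A$ for $0<A\le3$, the count does vary by an amount of order $1/A$ with the initial point. For $A\ge3$, a remainder of order one is forced by the fact that $N$ is an integer.
\end{remark}

\section{The return mechanism for weak coupling}\label{s5}
A boundary point of an attracting sheet is a \emph{regular jump point} if it is a nondegenerate saddle-node of the layer problem and \eqref{des} does not vanish there. We use the following standard fact, which follows from \cite{F} and \cite{SW04} after a center manifold reduction. Suppose that a singular orbit consists of finitely many slow segments on attracting sheets, each left at a regular jump point along a layer orbit that lands inside an attracting sheet. Then solutions converge to it as $\eps\to0$ and their initial points and parameters converge.

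\begin{lemma}\label{ret}
Let $G$ be small and $c\in[c_{\min},s]$. The singular orbit that leaves $f_1$ along the fast direction $u>0$ passes three regular jump points and then lands in $\mathcal C_a\cap\{u>0\}$.
\end{lemma}
\begin{proof}
In this proof, asymptotic symbols refer to $G\to0$. At each of the three fold points below, one unit has $v_i=\pm1+\OO(G)$. For the other unit, $w_j$ is at distance $\gtrsim\sqrt G$ from the fold value of its branch. The $\OO(G)$ coupling cannot remove $v_j$ from that branch. After eliminating $v_j$, the layer equilibria are the zeros of a function that is $C^3$-close to $3v_i-v_i^3\mp2$. So the saddle-node is nondegenerate, and the jump ends at a sink with $v_i=\mp2+o(1)$.

\emph{From the cusp.} The layer flow preserves the condition $\dot v_1>0>\dot v_2$, so the orbit tends to an equilibrium with $v_1>s>v_2$. The equilibria with $y=z=0<u$ have $u^2=3(s^2-x^2)$ and $x=\frac12(-s\pm\sqrt G)$, that is, $v=(1\pm\sqrt G,-2)+\OO(G)$. Thus the orbit lands at the one with the upper sign, which is a sink.

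\emph{The sheet $v_1>0>v_2$.} Since $c-c_0\le(\frac16+o(1))G$, \eqref{des} gives $-\dot v_1\asymp v_1-c_0+G$ near $(1,-2)$. Also $m_1m_2\asymp v_1-c_0$. Hence a regular jump point with $v_1=c_0+\OO(G^2)$ is reached after a slow time $\asymp\sqrt G$. There $z\asymp\sqrt G$, and $v_1$ jumps down.

\emph{The sheet $v_1,v_2<0$.} Here $x<-s$ and $|u|<|x|-c_0$. The positive quantity $\tilde y=y+2w_s$ decreases at a rate of at least $2$, so the orbit reaches the fold. Put $B=3(x^2-s^2)+u^2$. Then $z=-Bu$, so $\log z$ decreases at the rate $1/B$ in slow time. Moreover $z,\tilde y\lesssim(B+G)^2$. While $z\ge G$, it follows that $B\gtrsim\sqrt{\tilde y}$, and the integral of $1/B$ is bounded. So $z\asymp\sqrt G$ all the way to the fold. There $v_2=-1+\OO(G)$, $w_2=-2+\OO(G)$, $w_1+2\asymp\sqrt G$ and $m_1\asymp G^{1/4}$. Thus $\dot v_2>0$ in \eqref{des}, and $v_2$ jumps up.

\emph{The sheet $v_1<0<v_2$.} The slow velocities of $w_1$ and $w_2$ are $-2+o(1)$ and $1+o(1)$. The fold, where $w_1=-2+\OO(G)$, is reached after a slow time $\asymp\sqrt G$, with $\dot v_1>0$. There $w_2+2\asymp\sqrt G$, so $z<0$. Now $v_1$ jumps up, and the orbit lands in $\mathcal C_a$, where $z<0$ means $u>0$.
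\end{proof}

\begin{proof}[Proof of Theorem \ref{mmo}]
Let $n=\lfloor\mu_\eps\rfloor+1$. By assumption, \eqref{trap} reads $n\pi<\theta(T_+)\le n\pi+3\pi/4$. Within time $\pi/4$ after $T_+$, the orbit is therefore in the sector $|Z|\le|U|$. It stays there as long as $\ha>2$, and then $(\log|U|)'\ge1$, $\int U^2dT\le1+U^2$ and $b\ge3U^2$. By \eqref{low}, $\ha>2$ persists. Hence the orbit reaches $|u|=\delta$ transversally within a further time $\OO(L)$, with $y,z=\OO(hL)$. Its exit point is thus $o(1)$-close to $P_+$ or $\mathcal SP_+$, where $P_+$ is the point with $u=\delta$ on the layer orbit leaving $f_1$.

By compactness it suffices to consider $c$ near a given point of $[c_1,s]$. Let $\mathcal K$ be a small closed ball about a point on the final slow segment in Lemma \ref{ret}. Let $\mathcal D$ be a sufficiently small closed ball about $P_+$ in $\{u=\delta\}$. For small $\eps$, the flow takes $\mathcal D$ into $\mathcal K$ at a fixed slow time. The ensuing passage starts with $u>0$ and contains exactly $n$ zeros of $u$, all simple.

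The map $\Theta$ from $\mathcal D$ to the next exit point is continuous by transversality. It maps into $\mathcal D$ if $n$ is even and into $\mathcal S\mathcal D$ if $n$ is odd. Brouwer's theorem gives a fixed point of $\Theta$ in the first case and of $\mathcal S\Theta$ in the second. By symmetry, its orbit is periodic and has the stated pattern.
\end{proof}

\section{Conclusions}\label{s6}
In this paper, we have counted the SAOs of \eqref{fhn} uniformly from the cusped node to the onset. The dividing value is $A_*$, rather than the value $A=2$ at which $q$ becomes a saddle-focus. For $A>A_*$ the orbit crosses the whole oscillatory zone $|\alpha|<2$ at small amplitude, and the count is determined by the eigenvalues of $q$ through $\mu_\eps$. For $A<A_*$ it leaves the zone early, and the count depends logarithmically on $\eps$ and on the initial point beyond its leading term.

Several questions remain. We have not decided which of the two adjacent integers occurs inside the transition windows of item 2. Theorem \ref{mmo} is restricted to weak coupling and to $A\ge A_1$ away from these windows, and it does not address uniqueness or stability of the periodic orbit. Finally, our arguments rely on the invariance of $u=z=0$, so they do not cover systems with broken symmetry.

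\begin{thebibliography}{99}
\bibitem{BKW} M. Br{\o}ns, M. Krupa and M. Wechselberger, \emph{Mixed mode oscillations due to the generalized canard phenomenon}, Fields Inst. Commun. 49 (2006), 39--63.
\bibitem{CBC} A. Comtet, A. D. Bandrauk and D. K. Campbell, \emph{Exactness of semiclassical bound state energies for supersymmetric quantum mechanics}, Phys. Lett. B 150 (1985), 159--162.
\bibitem{F} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.
\bibitem{GMRB} A. Gangopadhyaya, J. V. Mallow, C. Rasinariu and J. Bougie, \emph{Exactness of SWKB for shape invariant potentials}, Phys. Lett. A 384 (2020), 126722.
\bibitem{dG} P. P. N. de Groen, \emph{The nature of resonance in a singular perturbation problem of turning point type}, SIAM J. Math. Anal. 11 (1980), 1--22.
\bibitem{KP} K. U. Kristiansen and M. G. Pedersen, \emph{Mixed-mode oscillations in coupled FitzHugh-Nagumo oscillators: blow-up analysis of cusped singularities}, SIAM J. Appl. Dyn. Syst. 22 (2023); arXiv:2202.12027.
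\bibitem{KS} K. U. Kristiansen and P. Szmolyan, \emph{A dynamical systems approach to WKB-methods: the eigenvalue problem for a single well potential}, arXiv:2501.10707.
\bibitem{KW} M. Krupa and M. Wechselberger, \emph{Local analysis near a folded saddle-node singularity}, J. Differential Equations 248 (2010), 2841--2888.
\bibitem{O} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{P26} M. G. Pedersen, work on cusped singularities in mutually inhibitory systems (2026), as described in \cite[Section 1]{VW}.
\bibitem{Pe} L. Perko, \emph{Differential Equations and Dynamical Systems}, Springer, 2001.
\bibitem{SW01} P. Szmolyan and M. Wechselberger, \emph{Canards in $\mathbb R^3$}, J. Differential Equations 177 (2001), 419--453.
\bibitem{SW04} P. Szmolyan and M. Wechselberger, \emph{Relaxation oscillations in $\mathbb R^3$}, J. Differential Equations 200 (2004), 69--104.
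\bibitem{VW} T. Vo and Y. Wang, \emph{A symmetric mechanism for symmetry-breaking in oscillator networks with strong nonlinear coupling}, arXiv:2606.17780.
\bibitem{W05} M. Wechselberger, \emph{Existence and bifurcation of canards in $\mathbb R^3$ in the case of a folded node}, SIAM J. Appl. Dyn. Syst. 4 (2005), 101--139.
\end{thebibliography}
\end{document}
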